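\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Conv}{Convention}
\newtheorem*{Que}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rnd}[1]{\left\lfloor #1\right\rceil}

\begin{document}

\title{A cyclic surgery theorem up to rational homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Cyclic Surgery Theorem, a non-trivial knot in $S^3$ with infinitely many lens space surgeries is a torus knot. We prove a counterpart for rational homology cobordism that covers all positive rational slopes. Suppose $K$ does not have the Heegaard Floer $V$ coefficients of the unknot, a torus knot, a Berge knot of type VII or VIII, or the $(2,11)$-cable of the trefoil. If the $P/Q$-surgery on $K$ is rational homology cobordant to a connected sum of lens spaces, then $Q<7\sqrt P$ and $\sqrt P<450\,\nu^+(K)$, so there are finitely many such slopes. Every knot on the list has infinitely many. In particular, there are hyperbolic $L$-space knots with infinitely many surgeries that bound rational homology balls.
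\end{abstract}

\maketitle

\section{Introduction}

The Cyclic Surgery Theorem \cite{CGLS} divides the knots in $S^3$ into two classes. The unknot and the torus knots have infinitely many lens space surgeries \cite{Moser}. Any other knot has at most two, and their slopes are integers.

This paper finds the corresponding division when the surgery is only required to be rational homology cobordant to a lens space, or to a connected sum of lens spaces.

\begin{Def}
For a knot $K\subset S^3$, let $\cL(K)$ be the set of positive rational numbers $s$ such that the $s$-surgery $K_s$ is smoothly rational homology cobordant to a connected sum of lens spaces. The empty sum $S^3$ is allowed.
\end{Def}

The integer $\nu^+(K)$ \cite{HomWu} is the first index at which the coefficients $V_0(K)\geq V_1(K)\geq\cdots$ of \cite{Ras04,NiWu} vanish. Fung \cite{Fung} showed that if $\nu^+(K)\neq0$, then only finitely many positive \emph{integer} surgeries on $K$ are cobordant to a lens space. Aceto and Golla \cite{AG} showed that for each \emph{fixed} denominator, only finitely many surgeries on a given knot bound rational homology balls. Integer surgeries on torus knots that bound rational balls are classified in \cite{AGLL}, and Lokteva \cite{Lok} constructed many non-integer ones. Once the denominator is allowed to vary, finiteness fails for some knots with $\nu^+\neq0$. We determine for which $V$ coefficients it can fail.

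\begin{Def}\label{model}
A \emph{model knot} is one of the following:\\
(1) the unknot or a positive torus knot;\\
(2) a non-separating simple closed curve with positive surface framing on the fiber surface of a trefoil or of the figure-eight knot (these are Berge's types VII and VIII \cite{Berge});\\
(3) the $(2,11)$-cable of the right-handed trefoil.\\
A knot $K$ is \emph{exceptional} if there is a model knot $J$ with $V_i(K)=V_i(J)$ for all $i$.
\end{Def}

Our main result is the following.

\begin{Th}\label{main}
Let $K$ be a knot in $S^3$ that is not exceptional. If $P/Q\in\cL(K)$, then
$$Q<7\sqrt P\qquad\text{and}\qquad \sqrt P<450\,\nu^+(K).$$
In particular, $\cL(K)$ is finite.
\end{Th}

The first inequality does not involve the knot. It takes the place of the conclusion $Q=1$ in the Cyclic Surgery Theorem. We have not tried to optimize the constants.

No knot can be removed from Definition~\ref{model}:

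\begin{Th}\label{converse}
Every model knot has infinitely many positive surgeries that are rational homology cobordant to a lens space or to $S^3$. Each knot in (2) or (3) has infinitely many positive surgeries that bound rational homology balls.
\end{Th}

Theorem~\ref{converse} is proved in Section 3. Family (2) contains the $(-2,3,7)$-pretzel knot \cite{Yamada}, and it contains hyperbolic knots of arbitrarily large volume \cite{Baker}. So, in contrast with the Cyclic Surgery Theorem, hyperbolic $L$-space knots occur among the exceptions.

Model knots are $L$-space knots, and the $V$ coefficients of an $L$-space knot determine its knot Floer homology \cite{OSlens}. The two theorems therefore give:

\begin{Cor}
A sequence is the sequence of $V$ coefficients of a knot $K$ with $\cL(K)$ infinite if and only if it is that of a model knot. An $L$-space knot with $\cL(K)$ infinite has the knot Floer homology of a model knot.
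\end{Cor}

The proof also locates the slopes for exceptional knots.

\begin{Th}\label{accumulate}
If $\nu^+(K)\geq2$, then $\cL(K)$ is bounded and has finitely many accumulation points. For each accumulation point $s_*$, there is a model knot $J$ with the same $V$ coefficients as $K$ such that $J_{s_*}$ is a lens space or a connected sum of two lens spaces.
\end{Th}

The hypothesis is needed, because the $(Q+1)^2/Q$-surgery on the trefoil bounds a rational ball for every $Q$ \cite{AG}.

Theorems~\ref{main} and~\ref{accumulate} are proved in Section 7, and the preceding sections are organized as follows. In Section 2, we turn the equality of $d$-invariants across a cobordism into an identity in the group ring of a cyclic group. This uses the reduced sums of lens spaces of Aceto, Celoria, and Park \cite{ACP}, and Fung's analysis of which spin$^c$ structures extend. Identities of this kind for actual lens space surgeries come from Reidemeister torsion; see \cite{KY}. In Section 4, we solve the identity when the reduced sum is not $S^3$. When it is $S^3$, we show in Section 5 that the \emph{denominator} of the slope lies on Berge's list. This rests on Greene's changemaker method and classification \cite{Gcab,Greal}. The method was first adapted to non-integer slopes by Gibbons \cite{Gibbons} and McCoy \cite{McCoy}. In Section 6, we recover the $V$ coefficients from each entry of the list.

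\begin{Que}
Our bound on the size of $\cL(K)$ depends on $\nu^+(K)$. Is there one bound that works for all non-exceptional knots? For integer slopes, a uniform bound is the subject of \cite[Conj. 1.2]{Fung}, which we do not address.
\end{Que}

\begin{Conv}
All manifolds are smooth, and ``cobordant'' means rational homology cobordant. Slopes $s=P/Q$ are positive and in lowest terms. We write $U$ for the unknot, $\nu$ for $\nu^+(K)$, $V(K)$ for the sequence of $V$ coefficients, $\rnd{x}$ for the integer nearest to $x$, and $[n]_t=1+t+\dots+t^{n-1}$.
\end{Conv}

\section{Analyzing the $d$-invariants}

Extend the $V$ coefficients to negative indices by $V_{-i}=V_i+i$. Then $V_i-V_{i+1}\in\{0,1\}$ for all $i$. Let
$$\Gamma=\{\gamma\in\Z\mid V_{\nu-\gamma-1}>V_{\nu-\gamma}\},\qquad \Delta(x)=(1-x)\sum_{\gamma\in\Gamma}x^\gamma .$$
The least element of $\Gamma$ is $0$, and $\gamma\in\Gamma$ if and only if $2\nu-1-\gamma\notin\Gamma$. So $\Gamma$ contains every $\gamma\geq2\nu$ and omits exactly $\nu$ positive integers. We have
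\begin{equation}\label{VGamma}
V_i=|\{\gamma\in\Gamma\mid\gamma<\nu-i\}|,\qquad x^{-\nu}\Delta(x)=1+x^{-1}(1-x)^2\sum_{j\in\Z}V_{|j|}x^j .
\end{equation}
Thus $V(K)$, $\Gamma$ and $\Delta$ determine one another. For the torus knot $T_{a,b}$, the set $\Gamma$ is the semigroup $\langle a,b\rangle$ (see \cite{BL}), and $\Delta$ is the Alexander polynomial
$$\Delta_{a,b}(x)=\frac{(1-x)(1-x^{ab})}{(1-x^a)(1-x^b)}.$$

The spin$^c$ structures on $K_s$ have an affine labeling by $\Z/P$ in which the meridian of $K$ acts by $i\mapsto i+Q$ \cite{OSrat}. For $0\leq i<P$, we have
\begin{align}
d(K_s,i)&=d(U_s,i)-2\max\{V_{\lfloor i/Q\rfloor},V_{\lceil(P-i)/Q\rceil}\},\label{NW}\\
d(U_s,i+Q)-d(U_s,i)&=\frac{2i+1-P}{P}.\label{step}
\end{align}
The first formula is \cite[Prop. 1.6]{NiWu}. The second follows from the recursion in \cite[Prop. 4.8]{OSabs}.

Write $s=[a_0,\dots,a_l]^-$ with $a_0=\lceil s\rceil$ and $a_j\geq2$ for $j\geq1$. Attaching 2-handles along $K$ and a chain of meridians, with these framings, gives a positive-definite 4-manifold $W$ with boundary $K_s$. Its lattice $\Lambda$ has a basis $w_0,\dots,w_l$ with $w_j\cdot w_j=a_j$, $w_j\cdot w_{j+1}=-1$, and all other products zero.

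\begin{Lemma}\label{lower}
If $\nu\geq1$ and $s\in\cL(K)$, then $s>2\nu+1$.
\end{Lemma}

\begin{proof}
We follow \cite[\S2]{Gcab}. Cap off $W$ with the cobordism and a positive-definite plumbing. By Donaldson's theorem \cite{Don}, the resulting closed manifold $Z$ has a diagonal lattice $\Z^N$. It contains the trace of the $n$-surgery on $K$, where $n=\lceil s\rceil=w_0\cdot w_0$. Choose $\fc\in\{\pm1\}^N$ with $\fc\cdot w_0=y:=|w_0|_1$, so that $\sqrt n\leq y\leq n$. Apply the inequality of \cite[Th. 9.6]{OSabs} to the complement of the trace. It gives
$$-\left(N-\frac{y^2}{n}\right)+(N-1)\leq4d\left(K_n,\frac{n-y}2\right)=\frac{y^2}n-1-8V_{(n-y)/2}.$$
Hence $V_{(n-y)/2}=0$ and $2\nu\leq n-\sqrt n$. This forces $n\geq4$, so $2\nu\leq n-2<s-1$.
\end{proof}

If $\nu=0$ or $s>2\nu+1$, then at most one term of the following sum is non-zero, and (\ref{NW}) becomes
\begin{equation}\label{NW2}
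d(K_s,i)=d(U_s,i)-2\sum_{j\in\Z}V_{\left|\lfloor(i+jP)/Q\rfloor\right|}.
\end{equation}

\textbf{For the rest of this section, we assume that $\nu\geq1$ and $s\in\cL(K)$.}

By \cite{ACP}, $K_s$ is cobordant to a \emph{reduced} connected sum of lens spaces $L$. The only property of reduced sums that we need is that $H_1(L)\to H_1(X)$ is injective for every rational homology cobordism $X$ between $K_s$ and $L$ \cite[Lemma 2.1]{Fung}. Let $p=|H_1(L)|$.

\begin{Lemma}\label{relevant}
The group $H_1(L)$ is cyclic, and $P=r^2p$ for a positive integer $r$. There is an integer $i_0$, and an affine labeling of the spin$^c$ structures on $L$ by $\Z/p$, such that $d(K_s,i_0+rk)=d(L,k)$ for all $k\in\Z$.
\end{Lemma}

\begin{proof}
The image $G$ of $H^2(X)$ in $H^2(K_s)\oplus H^2(L)$ is its own annihilator under the linking form, so it has order $\sqrt{Pp}$. Since $H_1(L)\to H_1(X)$ is injective, $G$ projects onto $H^2(L)$. It therefore meets $0\oplus H^2(L)$ trivially. So $G$ is the graph of a surjection onto $H^2(L)$ from the subgroup of $\Z/P$ of order $\sqrt{Pp}$. This order is $rp$ for some integer $r$, and the subgroup is generated by $r$. The result follows from the cobordism invariance of $d$.
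\end{proof}

Define integers $a_\gamma$ by
$$A(x)=\Delta(x)[r]_x=(1-x^r)\sum_{\gamma\in\Gamma}x^\gamma=\sum_\gamma a_\gamma x^\gamma .$$
The polynomial $A$ has degree $2\nu+r-1$, and satisfies $A(0)=1$ and $A(1)=r$.

\begin{Lemma}\label{identity}
There is an integer $\kappa$ with the following property. Let $\varphi(\gamma)=\lfloor(Q\gamma+\kappa)/r\rfloor$. Then the coefficients of
$$\mu(z)=\sum_\gamma a_\gamma z^{\varphi(\gamma)}\in\Z[z]/(z^{rp}-1)$$
are periodic with period $p$. Write $\mu(z)=M(z)[r]_{z^p}$ with $M\in\Z[z]/(z^p-1)$. Then the following hold.\\
(1) If $L$ is a lens space, then $M(z)(1-z^a)(1-z^b)=\pm z^c(1-z)(1-z^Q)$ for some integers $a,b,c$ with $a,b$ prime to $p$.\\
(2) If $L=L_1\#L_2$ with $|H_1(L_i)|=p_i\geq2$, then $M(\zeta)=0$ for each $p$-th root of unity $\zeta$ with $\zeta^{p_1}\neq1\neq\zeta^{p_2}$.
\end{Lemma}

\begin{proof}
Let $D_K(t)=\sum_id(K_s,i)t^i\in\mathbb{Q}[t]/(t^P-1)$. We work modulo multiples of $[P]_t$. By (\ref{step}),
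\begin{equation}\label{unknot}
(1-t)(1-t^Q)D_U(t)\equiv-2t^Q.
\end{equation}
By (\ref{NW2}), $D_K-D_U=-2[Q]_t\sum_jV_{|j|}t^{jQ}$. So (\ref{VGamma}) gives
$$(1-t)(1-t^Q)D_K(t)\equiv-2t^{Q(1-\nu)}\Delta(t^Q).$$
Multiplying by $[r]_t[r]_{t^Q}$, we obtain
$$(1-t^r)(1-t^{rQ})D_K(t)\equiv-2t^{Q(1-\nu)}[r]_t\,A(t^Q).$$
Now keep only the monomials $t^{i_0+rk}$, and rename them $z^k$. Each $t^{Q(1-\nu+\gamma)}[r]_t$ contains exactly one such monomial. It has $k=\lceil(Q(1-\nu+\gamma)-i_0)/r\rceil$, which is $\varphi(\gamma)$ for a suitable $\kappa$. Put $H(z)=\sum_{k=0}^{p-1}d(L,k)z^k$. By Lemma~\ref{relevant},
$$(1-z)(1-z^Q)H(z)[r]_{z^p}\equiv-2\mu(z)$$
modulo multiples of $[rp]_z$. So $\mu$ is periodic, and $(1-z)(1-z^Q)H\equiv-2M$ modulo multiples of $[p]_z$.

If $L$ is a lens space, apply (\ref{unknot}) to $L$ and relabel. This gives $(1-z^a)(1-z^b)H\equiv-2z^c$ for some units $a,b$, and (1) follows. If $L=L_1\#L_2$, then $d(L,k)$ is the sum of a function of $k\bmod p_1$ and a function of $k\bmod p_2$. So $H(\zeta)=0$ for the roots in (2).
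\end{proof}

We record two properties of $\varphi$. First, $\varphi(\gamma+r)=\varphi(\gamma)+Q$. Second, $\varphi$ is \emph{balanced}: for fixed $h$, the differences $\varphi(\gamma+h)-\varphi(\gamma)$ take at most two values, and these are consecutive integers.

\begin{Lemma}\label{rbound}
(1) If $p\geq2$, then $r\leq4\nu$.\\
(2) If $p=1$ and $r\geq4\nu+2$, then $Q\geq r-1$.
\end{Lemma}

\begin{proof}
Suppose $r>4\nu$. For $0\leq\gamma<r$, we have $a_\gamma=1$ if $\gamma\in\Gamma$, and $a_{\gamma+r}=1$ if $\gamma\notin\Gamma$. All other coefficients of $A$ vanish. So $\mu$ has non-negative coefficients with sum $r$. By periodicity, the $r$ numbers $\varphi(\gamma)$ with $a_\gamma=1$ are congruent mod $p$ and distinct mod $rp$. Let $\delta(\gamma)=\varphi(\gamma+1)-\varphi(\gamma)$.

Suppose $p\geq2$. For $0\leq\gamma\leq r-2$, we have $p\mid\delta(\gamma)$ exactly when $\gamma$ and $\gamma+1$ are both in $\Gamma$ or both outside $\Gamma$, because $p\nmid Q$. At most one of the two values of $\delta$ is divisible by $p$. So $\delta$ is constant on $[2\nu,4\nu-1]$. Since $0,2\nu\in\Gamma$ and $2\nu-1\notin\Gamma$, it takes its other value at least twice on $[0,2\nu-1]$. Hence $\varphi(2\nu)-\varphi(0)$ and $\varphi(4\nu)-\varphi(2\nu)$ differ by at least $2$. This contradicts balance, and proves (1).

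Suppose $p=1$, $r\geq4\nu+2$ and $Q<r$. Then $\delta$ takes values in $\{0,1\}$ and has $r-Q$ zeros in each period of length $r$. By distinctness, $\delta=1$ on $[2\nu,r-2]$. So
$$\varphi(2\nu)-\varphi(-1)=2\nu+1-(r-Q),\qquad \varphi(4\nu+1)-\varphi(2\nu)=2\nu+1.$$
Balance gives $r-Q\leq1$.
\end{proof}

\section{Proof of Theorem~\ref{converse}}

We use the following standard observation. If an integer surgery on a knot in a rational homology sphere $Y$ produces $S^1\times S^2$, then $Y$ bounds a rational ball, built from $S^1\times D^3$ and one 2-handle. Related constructions appear in \cite{BBL,Lok}.

Let $F$ be the fiber surface of a trefoil or of the figure-eight knot. The following argument is a variation on Berge's \cite{Berge}.

\begin{Lemma}\label{two curves}
Let $\alpha,\beta\subset F$ be simple closed curves meeting once transversely. Suppose $\beta$ has surface framing $Q>0$, and one of its two push-offs from $F$ has linking number $m\neq0$ with $\alpha$. Then the $m^2/Q$-surgery on $\alpha$ bounds a rational ball.
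\end{Lemma}

\begin{proof}
Write $S^3=H\cup H'$ with $H=F\times[-1,1]$ and $\alpha\subset F\times\{0\}$. We may take the push-off to be $\beta'=\beta\times\{1\}$. The handlebody $H$ is a neighborhood of $\alpha$ together with a 1-handle, and $\beta'$ runs over this 1-handle once. So attaching a 2-handle to $H$ along $\beta'$ gives a solid torus with core $\alpha$. Since $F$ is a fiber, $H'$ is also a product, and attaching a 2-handle to $H'$ along $\beta'$ also gives a solid torus.

The $Q$-surgery on $\beta'$ is the union of these two solid tori. So this surgery turns the exterior of $\alpha$ into a solid torus. Its meridian is the slope that is rationally null-homologous after the surgery, namely $m^2/Q$. Hence $Q$-surgery on $\beta'\subset\alpha_{m^2/Q}$ produces $S^1\times S^2$.
\end{proof}

\begin{Lemma}\label{VII}
Let $m\geq2$ and $\epsilon,\eta\in\{\pm1\}$. Suppose $NQ=m^2+\epsilon m+\eta$ for positive integers $N,Q$. Then there is a knot $J$ in family (2), with surface framing $N$, such that $J_{m^2/Q}$ bounds a rational ball.
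\end{Lemma}

\begin{proof}
The form $Nx^2+(2m+\epsilon)xy+Qy^2$ has discriminant $-3$ or $5$, and is positive-definite in the first case. Both discriminants have class number one, so the form is equivalent to $x^2+xy+\eta y^2$. This is the self-linking form on the fiber of one of the two trefoils if $\eta=1$, and of the figure-eight knot if $\eta=-1$. So the fiber contains curves $\alpha,\beta$ meeting once, with framings $N,Q$, such that the linking numbers of $\alpha$ with the two push-offs of $\beta$ sum to $2m+\epsilon$. These linking numbers differ by $1$, so one of them is $m$. Apply Lemma~\ref{two curves}.
\end{proof}

Let $T$ be the right-handed trefoil and let $C$ be its $(2,11)$-cable. For $k\equiv2\pmod{11}$ and $k\leq-20$, the statement about $T$ in the next lemma is due to Lokteva \cite{Lok}.

\begin{Lemma}\label{sporadic}
Let $k\in\Z$ with $k\equiv2$ or $3\pmod{11}$, and let $Q=(2k^2+k+1)/11$. Then $T_{k^2/Q}$ and $C_{(2k+1)^2/Q}$ bound rational balls.
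\end{Lemma}

\begin{proof}
Let $(u,v)=(3,4)$ if $k=11j+2$, and $(u,v)=(4,3)$ if $k=11j+3$. Direct computation gives
$$\frac{k^2}{Q}=[6,2,j+1,u,v,-j]^-,\qquad\frac{(2k+1)^2}Q=[22,-j,v,u,j,-2]^-.$$
We describe both surgeries by plumbing trees. The chain $(-2,-1,-3)$ represents $S^3$. The meridian of its middle vertex $E$ is $T$, and the $0$-framing of this meridian corresponds to the slope $6$. Attach the chain $(0,2,j+1,u,v,-j)$ to $E$ and absorb the $0$. Then:
\begin{itemize}
\item $T_{k^2/Q}$ is given by a vertex $E$ of weight $1$ with legs $(-2)$ and $(-3)$, joined to a vertex $E'$ of weight $j+1$ with the leg $(u,v,-j)$.
\end{itemize}
Next, take $E$ of weight $1$ with legs $(-2)$ and $(-3)$, joined to a vertex $E'$ of weight $1$ with the leg $(2)$. This tree blows down to $(-2,-1,-3)$. The meridian of $E'$ becomes the $(2,-1)$-cable of the meridian of $E$, relative to its $0$-framing. So it is $C$, and its $0$-framing corresponds to the slope $22$. As before:
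\begin{itemize}
\item $C_{(2k+1)^2/Q}$ is given by $E$ of weight $1$ with legs $(-2)$ and $(-3)$, joined to a vertex $E'$ of weight $1-j$ with the legs $(2)$ and $(v,u,j,-2)$.
\end{itemize}
In both trees, $E'$ has some weight $e$, and has a leg that begins $(f,g,1-e)$ with $\{f,g\}=\{3,4\}$.

Blow down $E$. Its three neighbors become the closure of a full twist on three strands, with framings $-f$, $-g$ and $e-1$. The $f$-framed unknot is a meridian of $E'$. Band it to the $(-f)$-framed component, so that the effect on that component is the crossing change undoing its clasp with $E'$. Replacing two components by their band sum is realized by one integer surgery, namely $0$-surgery on the band sum of their meridians.

The new component is $0$-framed, and the diagram is now a linear chain. For $T$, it is
$$(e-1,\,-g,\,0,\,g,\,1-e).$$
For $C$, it has an additional $2$ at the left end and $-2$ at the right end. Absorbing zeros reduces either chain to $(0)$, which represents $S^1\times S^2$.
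\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
For family (1), every surgery on $U$ is a lens space or $S^3$, and the $(ab+1/Q)$-surgery on $T_{a,b}$ is a lens space \cite{Moser}. For the knot (3), use Lemma~\ref{sporadic}.

Let $\alpha$ be in family (2), with framing $N>0$. Choose a curve $\beta$ on the fiber meeting $\alpha$ once, and let $\beta_n$ be its image under $n$ Dehn twists along $\alpha$. The framing $Q_n$ of $\beta_n$ tends to $+\infty$. The Seifert form has determinant $\pm1$, so the linking number $m_n$ of $\alpha$ with a push-off of $\beta_n$ satisfies $NQ_n=m_n^2\pm m_n\pm1$. Hence the slopes $m_n^2/Q_n$ tend to $N$, and are different from $N$ for large $n$. Apply Lemma~\ref{two curves}.
\end{proof}

\section{Non-trivial sums of lens spaces}

We keep the notation of Section 2. The goal of this section is to prove:

\begin{Th}\label{p big}
Suppose $\nu\geq1$, $s\in\cL(K)$, $p\geq2$ and $P>196\nu^2$. Then $V(K)=V(T_{a,b})$ for some coprime $a,b\geq2$. Moreover, $r\in\{1,a,b\}$ and $s=ab\pm r/Q$.
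\end{Th}

Throughout this section, we assume these hypotheses and put $R=rp=P/r$. By Lemma~\ref{rbound},
$$\deg A<6\nu\qquad\text{and}\qquad R>49\nu.$$
The first lemma says that when $r\geq2$, the polynomial $\Delta$ has the form given by a cable with $r$ strands.

\begin{Lemma}\label{cable}
Suppose $r\geq2$. Then there are positive integers $u,n$, a sign $\epsilon$, and $B\in\Z[x]$ with $B(0)=B(1)=1$, such that
$$Qu+\epsilon=nR,\qquad\gcd(n,r)=1,\qquad A(x)=B(x^r)[r]_{x^u},\qquad M(z)=z^{\varphi(0)}B(z^Q).$$
\end{Lemma}

\begin{proof}
Define the \emph{height} of $\gamma\in\Z$ to be $e(\gamma)=r\varphi(\gamma)-Q\gamma$. It lies in a fixed set of $r$ consecutive integers, and is determined there by $e(\gamma)\equiv-Q\gamma\pmod r$. We have $\varphi(\gamma)\equiv\varphi(\gamma')\pmod p$ if and only if
\begin{equation}\label{height}
Q(\gamma-\gamma')+e(\gamma)-e(\gamma')\equiv0\pmod R.
\end{equation}

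The coefficients of $\mu$ have non-zero sum. So there is a coset of $p\Z$ in $\Z/R$ on which they are all non-zero. Choose $r$ exponents in the support of $A$ that $\varphi$ maps onto this coset. Since $Q$ is prime to $R$ and $\deg A<R$, (\ref{height}) shows that their heights are distinct. List them in order of increasing height. Each difference $u'$ between consecutive terms satisfies $Qu'+1\equiv0\pmod R$ and $|u'|<6\nu$. So all these differences are equal.

Put $u=|u'|$. Then $Qu+\epsilon=nR$ for a sign $\epsilon$ and an integer $n\geq0$. The values of $\varphi$ on our list form a progression with step $\pm np$ that covers the coset. Hence $\gcd(n,r)=1$, and in particular $n>0$.

Call $\{\gamma,\gamma+u',\dots,\gamma+(r-1)u'\}$ a \emph{string} if $\gamma$ has the least possible height. The height increases by $1$ at each step along a string. So the strings partition $\Z$, and $\varphi$ maps each string bijectively onto a coset of $p\Z$ in $\Z/R$. Suppose two strings meet the support of $A$ and map to the same coset. Their initial terms are congruent mod $R$ by (\ref{height}). These terms differ by less than $12\nu$, because $(r-1)u\leq\deg A<6\nu$. So the two strings coincide.

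Consequently, along a string that meets the support of $A$, each $a_\gamma$ equals the coefficient of $z^{\varphi(\gamma)}$ in $\mu$. By periodicity, $a_\gamma$ is constant on every string. The least elements of the strings form one residue class mod $r$. This class contains $0$, since $0$ is the least exponent of $A$. Thus $A(x)=B(x^r)[r]_{x^u}$. The formula for $M$ follows from $\varphi(rj)=\varphi(0)+Qj$.
\end{proof}

If $r=1$, we set $B=\Delta$, and again $M(z)=z^{\varphi(0)}B(z^Q)$. In all cases, let $D=\deg B$. For $r\geq2$, comparing degrees gives
\begin{equation}\label{degree}
2\nu=rD+(r-1)(u-1).
\end{equation}
So $rD\leq2\nu$ for every $r$, and therefore $p>24D$.

\begin{Lemma}\label{torus}
If $D\geq1$, then $B=\Delta_{a,b}$ for some coprime $a,b\geq2$ with $abQ\equiv\pm1\pmod p$.
\end{Lemma}

\begin{proof}
Suppose first that $L$ is a non-trivial connected sum. Then $p_1$ and $p_2$ are coprime, and Lemma~\ref{identity}(2) gives $B$ at least $(p_1-1)(p_2-1)\geq p/3>D$ roots. This is impossible, so $L$ is a lens space.

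Substitute $x=z^Q$ in Lemma~\ref{identity}(1), and let $qQ\equiv1\pmod p$. After renaming $a,b,c$, we get
$$B(x)(1-x^a)(1-x^b)\equiv\pm x^c(1-x)(1-x^q)\pmod{x^p-1},$$
where we may take $0<a,b<p/2$. Let $F(x)=B(x)[a]_x(1-x^b)$. Since $F(1)=0$, we can cancel the factor $1-x$:
\begin{equation}\label{F}
F(x)\equiv\pm x^c(1-x^q)\pmod{x^p-1}.
\end{equation}

Suppose $a+b+D>p$. Then $a,b>p/2-D$, and
$$(1-x)F(x)\equiv B(x)(1+x^{a+b-p})-B(x)(x^a+x^b).$$
The first term on the right has exponents in $(-D,D]$ and coefficient sum $2$. The second has exponents in $(p/2-D,p/2+D)$. These two arcs of $\Z/p$ are separated by two gaps, each containing at least $p/2-2D-1>2$ residues. The coefficients of $F\bmod(x^p-1)$ are constant on each gap, and the two constants differ by $2$. This contradicts (\ref{F}).

So $h:=\deg F=a+b+D-1<p$. Since $F(0)=1$, (\ref{F}) gives $F=1-x^h$ and $h\equiv\pm q$. Thus
$$B(x)(1-x^a)(1-x^b)=(1-x)(1-x^h)$$
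in $\Z[x]$. The right side has no multiple root other than $1$, so $a$ and $b$ are coprime. Comparing the two sides near $x=1$ gives $h=ab$. Finally, $D=(a-1)(b-1)\geq1$ gives $a,b\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p big}]
When $r\geq2$, we have $\gcd(r,u)=1$ and $ru\leq2(r-1)u<12\nu$. Also $Qu\geq R-1\geq ru$. So $r\leq Q$, and this holds trivially when $r=1$ too. For $r\geq2$, Lemma~\ref{cable} gives
\begin{equation}\label{slope}
s=\frac{rR}{Q}=\frac{ru+\epsilon r/Q}{n}.
\end{equation}

We first rule out the case $r\geq2$ and $D\geq1$. In this case, Lemmas~\ref{cable} and~\ref{torus} give $u\equiv\pm ab\pmod p$. Since $ab\leq2D+2\leq4D$, we have $r(u+ab)<12\nu+8\nu<rp$. So $u=ab$, and $a,b,r$ are pairwise coprime. By (\ref{degree}),
$$2\nu-rab=rab\left(1-\frac1a-\frac1b-\frac1r\right)+1\geq0.$$
Indeed, the first summand is negative only for $\{a,b,r\}=\{2,3,5\}$, where it is $-1$. Now (\ref{slope}) gives $s\leq rab+1\leq2\nu+1$, contradicting Lemma~\ref{lower}.

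Two cases remain. If $r=1$, then $\Delta=\Delta_{a,b}$, and $abQ\pm1=nP$ for some $n\geq1$. If $r\geq2$ and $D=0$, then $\Delta=\Delta_{a,b}$ with $(a,b)=(r,u)$, and $u\geq2$ because $\nu\geq1$. In both cases,
$$s=\frac{ab\pm r/Q}{n},\qquad\gcd(n,ab)=1.$$
By Lemma~\ref{lower}, $(ab+1)/n>ab-a-b+2$. If $n\geq3$, this implies $(2a-3)(2b-3)<-1$, which is false. If $n=2$, it implies $(a-2)(b-2)<1$, which is false because $a$ and $b$ are then odd. So $n=1$.
\end{proof}

\section{Rational balls and changemakers}

In this section, $K$ is a knot with any value of $\nu$, and $K_s$ bounds a rational ball. So $s=m^2/Q$ for a positive integer $m$. We assume $Q\geq2$ and put $\rho=m/Q$.

Let $g_0\leq g_1\leq\cdots$ be the numbers $\gamma+js$ with $\gamma\in\Gamma$ and $j\in\Z_{\geq0}$, listed with multiplicity. Define
$$X_n=\frac1\rho\left(g_n+\frac{s+1}2-\nu\right).$$
These numbers are positive by Lemma~\ref{lower}. We will show that they are determined, up to rounding, by a changemaker.

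Glue the rational ball to $W$. By Donaldson's theorem, $\Lambda$ embeds in $\Z^{l+1}$, with index $m$. Let $\Lambda'$ be the span of $w_1,\dots,w_l$. It has determinant $Q$. Let $\tau$ be a primitive vector orthogonal to $\Lambda'$.

The projection of $w_0$ to $(\Lambda')^*$ is $-w_1^*$, where $w_j^*$ denotes the dual basis of $\Lambda'$. This class generates $(\Lambda')^*/\Lambda'$, so the projection $\Z^{l+1}\to(\Lambda')^*$ is onto. Hence $\Lambda'=\tau^\perp$ and $\tau\cdot\tau=Q$. The component of $w_0$ along $\tau$ has square $\det\Lambda/\det\Lambda'=s$. Choosing the sign of $\tau$, we get
$$w_0\cdot\tau=m,\qquad\Lambda=\{v\in\Z^{l+1}\mid v\cdot\tau\equiv0\ (\mathrm{mod}\ m)\}.$$
Since $\Lambda'$ contains no unit vector, we may choose the orthonormal basis so that all entries of $\tau$ are positive.

For $y\equiv Q\pmod2$, define the non-negative integer
$$f(y)=\min\left\{\tfrac18(\fc\cdot\fc-l-1)\ \middle|\ \fc\in\Z^{l+1}\text{ is characteristic and }\fc\cdot\tau=y\right\}.$$

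\begin{Lemma}\label{count}
No $X_n$ lies in $Q/2+\Z$. For all $y\geq0$ with $y\equiv Q\pmod2$, we have
$$f(y)=|\{n\mid X_n<y/2\}|.$$
\end{Lemma}

\begin{proof}
For $j\in\Z$, the number $(j+\frac12)s-\frac12\rho y=((2j+1)m^2-my)/2Q$ is never in $\frac12+\Z$, because the numerator and $Q$ have opposite parities. This proves the first statement, and shows that the roundings below are unambiguous.

We use the sharpness of linear plumbings \cite[Cor. 1.5]{OSplumb}. It says that $4d(U_s,\mathfrak t)$ is the minimum of $\fc\cdot\fc-\operatorname{rank}\Lambda$ over the characteristic covectors $\fc$ of $\Lambda$ inducing $\mathfrak t$. The same holds for $\Lambda'$ and the lens space $U_{s'}$, where $s'=[a_1,\dots,a_l]^-$.

\underline{Step 1: A recursion for $f$.}
The characteristic vectors with $\fc\cdot\tau=y$ form one coset of $2\Lambda'$. So they determine a spin$^c$ structure $\mathfrak t_y$ on $U_{s'}$, and
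$$f(y)=\frac{y^2}{8Q}-\frac18+\frac12d(U_{s'},\mathfrak t_y).$$
Subtracting $2w_0$ from $\fc$ lowers $y$ by $2m$ and changes $\mathfrak t_y$ by the class of a meridian. By (\ref{step}), this changes $d$ by less than $1$ in absolute value. Since $f$ is integer-valued,
\begin{equation}\label{rec}
f(y)-f(y-2m)=\rnd{\frac{\rho y-s}2}.
\end{equation}
This is non-negative for $y\geq m$ and non-positive for $y\leq m$. So for $|y|\leq m$, the value $f(y)$ is the minimum of $f$ on $y+2m\Z$.

\underline{Step 2: The values of $f$ for $|y|\leq m$.}
Let $\fc$ be characteristic with $\fc\cdot\tau=y$, and let $i$ be the label of the spin$^c$ structure that it induces on $K_s$. We have $d(K_s,i)\equiv(\fc\cdot\fc-l-1)/4\pmod 2$. The meridian of $K$ acts by adding to $\fc$ twice the vector of $\Lambda^*$ dual to $w_0$, up to a fixed sign. That vector is $\tau/m$. Comparing with (\ref{NW}) and (\ref{step}) modulo $2$, we find
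$$2i\equiv P+Q-1\pm my\pmod{2P}.$$
The same computation applies to $U_s$. The coset $\fc+2\Lambda$ consists of the characteristic vectors whose product with $\tau$ lies in $y+2m\Z$. So sharpness and Step 1 give $2f(y)=d(U_s,i)$ for $|y|\leq m$. On the other hand, $d(K_s,i)=0$, since this spin$^c$ structure extends over the rational ball. By (\ref{NW2}),
\begin{equation}\label{middle}
f(y)=\sum_{j\in\Z}V_{\left|\rnd{(j+\frac12)s-\frac12\rho y}\right|}\qquad\text{for }|y|\leq m.
\end{equation}
The right side is even in $y$, so the sign above does not matter.

\underline{Step 3: Counting.}
For any $y\equiv Q\pmod 2$, let $\Phi(y)=|\{n\mid X_n<y/2\}|$. By (\ref{VGamma}),
$$\Phi(y)=\sum_{j\geq0}V_{\rnd{(j+\frac12)s-\frac12\rho y}}.$$
For $|y|\leq m$, the sum $\Phi(y)+\Phi(-y)$ is the right side of (\ref{middle}). It also satisfies the recursion (\ref{rec}), because $V_{-i}-V_i=i$. So $f(y)=\Phi(y)+\Phi(-y)$ for all $y$. Finally, $\Phi(-y)=0$ when $y\geq0$.
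\end{proof}

Recall that a vector with positive entries is a \emph{changemaker} if every integer between $0$ and the sum of its entries is the sum of some of its entries.

\begin{Cor}\label{changemaker}
The vector $\tau$ is a changemaker.
\end{Cor}

\begin{proof}
The function $f$ is even, and it is non-decreasing for $y\geq0$ by Lemma~\ref{count}. The vector $(1,\dots,1)$ shows that $f(|\tau|_1)=0$. So every $y\equiv Q\pmod2$ with $|y|\leq|\tau|_1$ equals $\fc\cdot\tau$ for some $\fc\in\{\pm1\}^{l+1}$. This is the changemaker condition.
\end{proof}

The next lemma lets us compare surgeries on different knots that have the same denominator.

\begin{Lemma}\label{compare}
Suppose $K'_{(m')^2/Q}$ also bounds a rational ball, where $m'\equiv\pm m^{\pm1}\pmod Q$. Let $X_n'$ be the corresponding sequence.\\
(1) For each $n$, the numbers $X_n$ and $X_n'$ lie in the same component of $\mathbb{R}\setminus(Q/2+\Z)$.\\
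(2) If $m'=m<Q$, then $V(K)=V(K')$.
\end{Lemma}

\begin{proof}
We have $[a_1,\dots,a_l]^-=Q/Q_1$ with $0<Q_1<Q$ and $Q_1\equiv-m^2\pmod Q$. Since $\gcd(m,Q)=1$, the lattice $\Z^{l+1}$ is generated by $\Lambda'$, $\tau$, and $w_0=-w_1^*+(m/Q)\tau$. So the pair $(\Z^{l+1},\pm\tau)$ is determined up to isometry by $Q$ and $\pm m\bmod Q$.

Choose $w\in\Z^{l+1}$ projecting to $-w_l^*$, and let $\bar m=w\cdot\tau$. Then $w\cdot w_0=(1+m\bar m)/Q$ is an integer, so $\bar m\equiv-m^{-1}$. Reversing the chain replaces $Q_1$ by its inverse $-\bar m^2$ mod $Q$. So the same pair is obtained from $Q$ and $\pm m^{-1}$. Thus $K$ and $K'$ give the same function $f$, and (1) follows from Lemma~\ref{count}.

For (2), we have $\rho<1$ and $|X_n-X_n'|<1$. Taking $n=0$ shows that $\nu^+(K)=\nu^+(K')$. For $n<\nu$, Lemma~\ref{lower} shows that $g_n$ and $g_n'$ are the elements of the respective sets $\Gamma$ below $2\nu$. They are integers differing by less than $\rho$, so they are equal.
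\end{proof}

We now state Greene's classification, in the form that keeps track of the homology class of the Berge knot.

\begin{Th}[{\cite[Th. 1.7, Prop. 2.2, and \S9]{Greal}}]\label{greene}
Let $\tau\in\Z^{l+1}$ be a changemaker with $\tau\cdot\tau=Q$. Suppose $\tau^\perp$ is a linear lattice with vertex basis $w_1,\dots,w_l$. Let $e$ be a standard basis vector with $e\cdot\tau=1$. Then $e\cdot Qw_1^*\equiv\pm k^{\pm1}\pmod Q$ for some $k$ such that $(Q,k)$ is on Berge's list \cite[\S1.2]{Greal}.
\end{Th}

In our setting, $Qw_1^*=m\tau-Qw_0$, so $e\cdot Qw_1^*\equiv m\pmod Q$. We obtain:

\begin{Cor}\label{list}
We have $m\equiv\pm k^{\pm1}\pmod Q$ for an integer $k$ satisfying one of the following.\\
(Types I--V) $k>0$, and $U_{k^2/Q}$ bounds a rational ball.\\
(Types VII, VIII) $Q$ divides $k^2+k+1$ or $k^2-k-1$.\\
(Types IX, X) $11Q=2k^2+k+1$, and $k\equiv2$ or $3\pmod{11}$. Here $k$ may be negative.
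\end{Cor}

For types I--V, we have recorded only the property that we need. It is Rasmussen's observation that these types give the lens spaces of order $k^2$ on Lisca's list \cite{Lisca}; see \cite[\S1.5]{Greal}.

\section{Going through Berge's list}

We keep the notation of Section 5, and now assume $\nu\geq1$. This section proves:

\begin{Th}\label{p one}
Suppose $K_s$ bounds a rational ball, where $s=m^2/Q$. Suppose either that $Q\geq7m$, or that $\nu\geq2$ and $m\geq450\nu$. Then there are a model knot $J$ and a slope $s_*\in\frac12\Z$ such that $V(K)=V(J)$, the manifold $J_{s_*}$ is a lens space or a sum of two lens spaces, and
$$s_*\leq4\nu+3,\qquad|s-s_*|\leq6\rho.$$
\end{Th}

\begin{Lemma}\label{Q>m}
Under these hypotheses, $Q>m$.
\end{Lemma}

\begin{proof}
Otherwise $\nu\geq2$ and $m\geq450\nu$. Here $p=1$ and $r=m$, so Lemma~\ref{rbound} gives $Q=m-1$. Then $s=[Q+3,2,\dots,2]^-$ with $l=Q-1$. The vector $\tau$ has $Q$ positive entries and square $Q$, so $\tau=(1,\dots,1)$ and $f(Q)=0$. By Lemma~\ref{count}, $X_0>Q/2$. This says that $2\nu<s+1-m=2+1/Q$, which contradicts $\nu\geq2$.
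\end{proof}

So Section 5 applies, and we are in one of two situations:
\begin{itemize}
\item[(a)] $\rho\leq1/7$;
\item[(b)] $1/7<\rho<1$, $\nu\geq2$, and $s=\rho m>64\nu$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{p one}]
We separate the cases according to Corollary~\ref{list}.

\underline{Case 1: Types VII and VIII.}
Replacing $k$ by $\pm k^{\pm1}$ preserves the condition that $Q$ divides one of the four numbers $k^2\pm k\pm1$. So $NQ=m^2\pm m\pm1$ for some $N>0$. By Lemmas~\ref{VII} and~\ref{compare}(2), $V(K)=V(J)$ for a knot $J$ in family (2) with framing $N$. The surgery $J_N$ is a lens space \cite{Berge}, and $J$ is non-trivial of genus $\nu$. So $N\leq4\nu+3$ by \cite{Ras04}. Also $|s-N|\leq2\rho$.

\underline{Case 2: Types IX and X.}
Here $k^2<6Q$, since $k^2+6k+6>0$ for $k\equiv2,3\pmod{11}$. Also $k(2k+1)\equiv-1\pmod Q$, so $m\equiv\pm k$ or $\pm(2k+1)$.

In situation (a), we have $m^2>3Q$ by Lemma~\ref{lower}, so $Q>147$. Then $|k|$, $|2k+1|$ and $m$ are all less than $Q/2$. So $m=|k|$ or $m=|2k+1|$. By Lemmas~\ref{sporadic} and~\ref{compare}(2), $V(K)=V(T)$ or $V(K)=V(C)$, respectively. Take $s_*=11/2$ or $s_*=22$. The manifold $T_{11/2}$ is a lens space, $C_{22}=T_{11/2}\#\mathbb{RP}^3$, and $\nu^+(C)=7$. The distance $|s-s_*|$ is $|k+1|/2Q$ or $|2k-1|/Q$, which is at most $6\rho$.

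In situation (b), compare $K_s$ with $T_{k^2/Q}$. For the latter, $X_0'<|k|/2<\sqrt{6Q}/2$. By Lemma~\ref{compare}(1), $X_0<X_0'+1$. Since $\rho\sqrt Q=\sqrt s$, this gives $s+1-2\nu<\sqrt{6s}+2$. That is impossible when $s>64\nu$.

\underline{Case 3: Types I--V.}
Compare $K_s$ with $U_{k^2/Q}$. Let $\alpha\leq\beta$ be the numbers $\rho k$ and $\rho Q/k$, so that $\alpha\beta=s$. Let $h_0\leq h_1\leq\cdots$ be the numbers $i\alpha+j\beta$ with $i,j\in\Z_{\geq0}$, listed with multiplicity. Then $\rho X_n'=h_n+(\alpha+\beta)/2$. By Lemma~\ref{compare}(1), $|\rho X_n-\rho X_n'|<\rho$ for all $n$. Taking $n=0$, and then subtracting this case from the general one, we get
\begin{equation}\label{close}
|2\nu-(\alpha-1)(\beta-1)|<2\rho,\qquad|g_n-h_n|<2\rho.
\end{equation}

\emph{Situation (b) does not occur.} By (\ref{close}),
$$\alpha+\beta=s+1-(\alpha-1)(\beta-1)>s-2\nu-1.$$
So $\beta-1>30\nu$, and $\alpha-1<(2\nu+2)/(30\nu)\leq1/10$. Put $x=\nu/\rho>2$. Since $g_\nu=2\nu$, we have $X_\nu-X_0=2x$. So at least $\lfloor2x\rfloor\geq\frac85x$ points of $Q/2+\Z$ lie between $X_0$ and $X_\nu$. Since $h_\nu\leq\nu\alpha$, we have $X_\nu'-X_0'\leq\alpha x$. So fewer than $\alpha x+1<\frac85x$ such points lie between $X_0'$ and $X_\nu'$. This contradicts Lemma~\ref{compare}(1).

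\emph{Situation (a) gives a torus knot.} By (\ref{close}) and $\alpha\beta>3$, we have $\alpha,\beta>1$ and $\alpha+\beta<s-1+2\rho$. In particular, $\alpha,\beta\leq s-2\rho$. Every $g_n$ less than $s$ is an integer. So every $h_n\leq s-2\rho$ is within $2\rho$ of an integer. Let $a=\rnd\alpha$ and $b=\rnd\beta$. We claim that
\begin{equation}\label{induct}
|i(\alpha-a)+j(\beta-b)|<2\rho\qquad\text{whenever }i,j\geq0\text{ and }i\alpha+j\beta\leq s-2\rho.
\end{equation}
We use induction on $i+j$. The inductive hypothesis puts $i\alpha+j\beta$ within $4\rho$ of $ia+jb$. It is also within $2\rho$ of some integer. Since $6\rho<1$, that integer is $ia+jb$, which proves the claim.

We have $(b-1)\alpha\leq s-(1-2\rho)\alpha\leq s-2\rho$, and similarly $(a-1)\beta\leq s-2\rho$. So (\ref{induct}) bounds both $|(b-1)(\alpha-a)|$ and $|(a-1)(\beta-b)|$ by $2\rho$. Together with (\ref{close}), this gives
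$$|2\nu-(a-1)(b-1)|<6\rho+4\rho^2<1.$$
Hence $2\nu=(a-1)(b-1)$.

Let $\gamma\in\Gamma$ with $\gamma\leq2\nu$, and write $\gamma=g_n$. Then $h_n<2\nu+2\rho\leq s-2\rho$ by Lemma~\ref{lower}. So (\ref{close}) and (\ref{induct}) show that $\gamma\in\langle a,b\rangle$. Taking $\gamma=2\nu$, we see that $\gcd(a,b)$ divides $(a-1)(b-1)$, so $a$ and $b$ are coprime. Now $\Gamma$ and $\langle a,b\rangle$ both contain all integers $\geq2\nu$, and both omit exactly $\nu$ positive integers. Since $\Gamma\subseteq\langle a,b\rangle$, they are equal. Thus $V(K)=V(T_{a,b})$.

Take $s_*=ab\leq4\nu+2$. This surgery on $T_{a,b}$ is a sum of two lens spaces \cite{Moser}. Finally, $s=(\alpha-1)(\beta-1)+\alpha+\beta-1$, so $|s-ab|<6\rho$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{accumulate}}

\begin{Lemma}\label{both}
Let $\nu\geq2$ and $s=P/Q\in\cL(K)$. Suppose $Q\geq7\sqrt P$ or $\sqrt P\geq450\nu$. Then there are $J$ and $s_*$ as in Theorem~\ref{p one}, with the last inequality read as $|s-s_*|\leq6\sqrt{s/Q}$.
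\end{Lemma}

\begin{proof}
If $p=1$, then $L=S^3$ and $K_s$ bounds a rational ball. Apply Theorem~\ref{p one}, noting that $\rho=\sqrt{s/Q}$.

Suppose $p\geq2$. If $Q\geq7\sqrt P$, then $Q\geq49s$, so $P=sQ\geq49s^2>196\nu^2$ by Lemma~\ref{lower}. The other hypothesis also gives $P>196\nu^2$. So Theorem~\ref{p big} applies. Take $J=T_{a,b}$ and $s_*=ab$, and note that $r/Q\leq\sqrt P/Q=\sqrt{s/Q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A knot with $\nu=0$ has the $V$ coefficients of the unknot, and a knot with $\nu=1$ has those of the trefoil. So a non-exceptional knot has $\nu\geq2$. If either inequality failed, Lemma~\ref{both} would show that $K$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{accumulate}]
Let $s=P/Q\in\cL(K)$. If $\sqrt P<450\nu$, then $s$ is bounded in terms of $\nu$. Otherwise, Lemma~\ref{both} gives $s\leq4\nu+3+6\sqrt s$. So $\cL(K)$ is bounded.

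Along a convergent sequence of distinct slopes in $\cL(K)$, the denominators tend to infinity. So do the numerators, by Lemma~\ref{lower}. Hence Lemma~\ref{both} applies to all but finitely many terms, and $|s-s_*|\to0$. The slopes $s_*$ lie in the finite set $\frac12\Z\cap(0,4\nu+3]$, so the limit is one of them.
\end{proof}

\end{document}
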